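\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pv}{p\text{-var}}
\newcommand{\qv}{q\text{-var}}

\begin{document}

\title[Tail estimates for Gaussian RDEs]{Tail estimates for Gaussian rough differential equations from a Lipschitz property of the rough path norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cass, Litterer and Lyons on the tail of the Jacobian of a differential equation driven by a Gaussian rough path. It rests on the observation that the homogeneous $p$-variation norm is a globally Lipschitz function of the underlying path with respect to $q$-variation, whenever $q\le p$ and $1/p+1/q>1$. The tail estimate then follows from rotation invariance of the Gaussian measure in finite dimensions. Translated rough paths, Gaussian isoperimetry and Fernique-type theorems are not needed.
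\end{abstract}

\subjclass[2020]{Primary 60H10; secondary 60G15, 60L20}
\keywords{Rough paths, Gaussian processes, concentration of measure}
\maketitle

\section{Introduction}

Rough path theory gives a meaning to the equation
\begin{equation}\label{rde}
dY_t=V(Y_t)\,d\bX_t,\qquad Y_0=y_0,
\end{equation}
for many Gaussian drivers that are not semimartingales, among them fractional Brownian motion (fBm) with Hurst parameter $H>1/4$ \cite{CQ,FV07}. Finer questions about $Y$, such as the smoothness of its density \cite{CHLT}, require moments of the Jacobian $J_t=\partial Y_t/\partial y_0$. The pathwise theory bounds $|J_t|$ by $C\exp(C\|\bX\|^p)$, where $\|\bX\|$ is the homogeneous $p$-variation norm of the driver. When $p>2$, a Gaussian tail for $\|\bX\|$ is too weak to make this bound integrable.

Cass, Litterer and Lyons \cite{CLL} removed this obstacle. They cut the time interval greedily into pieces on which the driver has a fixed norm, and showed that the number $N$ of pieces satisfies
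\begin{equation}\label{introN}
P(N\ge n)\le C\exp(-cn^{2/q}),
\end{equation}
provided that Cameron--Martin paths have finite $q$-variation with $1/p+1/q>1$. From this they deduced their main result: for every $r<r_0$,
\[
P\bigl(\log|J|_{\pv}>u\bigr)\le C\exp(-cu^r).
\]
Here $r_0=2/\rho$ if the covariance has finite $\rho$-variation with $\rho<3/2$, and $r_0=\min(2H+1,2)$ for fBm with $H>1/4$. In particular $J$ has moments of all orders. Our purpose is to prove these results more simply.

The original argument has been shortened several times. Friz and Riedel \cite{FR} treated all $p$ at once and simplified the passage from $N$ to $J$. Diehl, Oberhauser and Riedel \cite{DOR} derived \eqref{introN} from an extension of the generalized Fernique theorem of \cite{FO}. Their route, which is also that of Friz and Hairer \cite[Sections 11.1--11.2]{FH}, is the shortest earlier proof we know. It has three ingredients:
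\begin{enumerate}
\item the construction of the translated rough path $T_h\bx$, with the estimate $\|T_h\bx\|\le C(\|\bx\|+|h|_{\qv})$;
\item the theorem that, outside a single null set, $\bX(\omega+h)=T_h\bX(\omega)$ for all Cameron--Martin paths $h$ \cite{CFV};
\item Borell's isoperimetric inequality on Wiener space, and the generalized Fernique theorem that is deduced from it.
\end{enumerate}
Transportation-cost inequalities can take the place of the third; see Riedel \cite{R} and Gasteratos and Jacquier \cite{GJ}.

We replace the first ingredient by an inequality for ordinary Lipschitz paths $x,y$ and their iterated integrals $\bx,\by$:
\begin{equation}\label{introL}
\bigl|\,\|\by\|-\|\bx\|\,\bigr|\le L\,|y-x|_{\qv},\qquad L=L(p,q).
\end{equation}
The point is that no constant multiplies $\|\bx\|$, and this makes the other two ingredients unnecessary. Let $F_n(\bx)$ be the largest average of the norms of $\bx$ over $n$ consecutive intervals. H\"older's inequality gives $F_n(\bx)\le n^{-1/p}\|\bx\|$, and \eqref{introL} shows that $F_n$ is Lipschitz with constant $Ln^{-1/q}$. So $F_n(\bX)$ is typically small and has sub-Gaussian fluctuations of order $n^{-1/q}$. On the event $\{N\ge n\}$, however, it is bounded below by a constant. This gives \eqref{introN}. The concentration inequality involved is needed only in finite dimensions, where its proof takes a few lines.

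Several ideas below are borrowed. The greedy sequence, and the comparison of $p$- and $q$-variation along it, come from \cite{CLL}. The Young estimate in the proof of \eqref{introL} is of the kind that underlies the theory of translations \cite[Section 9.4]{FV}. The iteration that bounds $J$ follows \cite{FR} and \cite[Remark 4.12]{CLL}, and the rotation argument is due to Maurey and Pisier \cite{P}. We have not found \eqref{introL}, or this use of $F_n$, in the literature.

Section \ref{s2} fixes notation, and Section \ref{s3} proves \eqref{introL}. Section \ref{s4} relates $F_n$, $N$ and $J$ for a fixed rough path. Section \ref{s5} states the hypotheses on the Gaussian process and reduces them to finite dimensions. The tail estimates are proved in Section \ref{s6}. Apart from the basic properties of rough paths, we quote only the local Lipschitz estimate for the flow and, for the examples, the existence of the lift and the regularity of Cameron--Martin paths. All of these predate \cite{CLL}, except for an endpoint embedding for fBm that is used to reach the exponent $r_0$ itself.

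\section{Rough paths and notation}\label{s2}

Fix $T>0$ and exponents
\begin{equation}\label{pq}
1\le q\le p<\infty,\qquad \theta:=1/p+1/q>1.
\end{equation}
Note that $q<2$. For a path $z$ in a Euclidean space and an interval $I\subseteq[0,T]$, write
\[
z_{s,t}=z_t-z_s,\qquad |z|_{\pv;I}=\Bigl(\sup_D\sum_{[s,t]\in D}|z_{s,t}|^p\Bigr)^{1/p},
\]
where $D$ runs over the partitions of $I$. We omit $I$ when $I=[0,T]$. Tensor powers of $\R^d$ carry their Euclidean norms, so $|a\otimes b|=|a||b|$ and permuting tensor factors is an isometry.

The lift $\bx=S(x)$ of a Lipschitz path $x:[0,T]\to\R^d$ consists of $\bx^0=1$ and the iterated integrals
\[
\bx^k_{s,t}=\int_{s<u_1<\dots<u_k<t}dx_{u_1}\otimes\dots\otimes dx_{u_k},\qquad 1\le k\le\lfloor p\rfloor.
\]
They satisfy Chen's relation $\bx^k_{s,t}=\sum_{l=0}^k\bx^{k-l}_{s,u}\otimes\bx^l_{u,t}$ for $s\le u\le t$. We use the same homogeneous norm as \cite{CLL},
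\begin{equation}\label{norm}
\|\bx\|_I=\Bigl(\sum_{k=1}^{\lfloor p\rfloor}\sup_D\sum_{[s,t]\in D}|\bx^k_{s,t}|^{p/k}\Bigr)^{1/p}.
\end{equation}
Clearly $|\bx^k_{s,t}|\le\|\bx\|^k_{[s,t]}$, and $\|\bx\|_I^p$ and $|z|^q_{\qv;I}$ are superadditive in $I$.

The expression \eqref{norm} is an $\ell^p$ norm of $k$th roots of seminorms, so it satisfies the triangle inequality for sums taken level by level. The metric $d_p(\bx,\by)=\|\bx-\by\|$ induces the usual $p$-variation rough path topology, and
\begin{equation}\label{cont}
\bigl|\,\|\bx\|_I-\|\by\|_I\bigr|\le d_p(\bx,\by)\qquad\text{for every }I.
\end{equation}
A geometric $p$-rough path is a $d_p$-limit of lifts of Lipschitz paths. For such a path, $\|\bx\|_{[s,t]}$ is continuous in $(s,t)$ and vanishes when $s=t$. See \cite{FV} for this background.

We need Young's inequality \cite{Y} only for Lipschitz paths $f,h$. With $\zeta$ the Riemann zeta function, it reads
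\begin{equation}\label{young}
\Bigl|\int_s^t f_u\otimes dh_u\Bigr|\le\zeta(\theta)\bigl(|f_s|+|f|_{\pv;[s,t]}\bigr)|h|_{\qv;[s,t]}.
\end{equation}
To recall the proof, take a left-point Riemann sum with $r$ interior points. By the inequality of arithmetic and geometric means, one of them satisfies
\[
|f_{t_{i-1},t_i}||h_{t_i,t_{i+1}}|\le r^{-\theta}|f|_{\pv;[s,t]}|h|_{\qv;[s,t]},
\]
and deleting it changes the sum by at most this amount. Deleting all interior points in turn leaves $f_s\otimes h_{s,t}$.

\section{A Lipschitz property of the homogeneous norm}\label{s3}

The map $x\mapsto S(x)$ is polynomial of degree $\lfloor p\rfloor$, so its Lipschitz constant grows with the size of $x$. The exponents in \eqref{norm} compensate for this growth exactly.

\begin{lemma}\label{lip}
Assume \eqref{pq} and set $L=2p^3\zeta(\theta)$. For all Lipschitz paths $x,y$ with lifts $\bx,\by$, and every interval $I\subseteq[0,T]$,
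\[
\bigl|\,\|\by\|_I-\|\bx\|_I\bigr|\le L\,|y-x|_{\qv;I}.
\]
\end{lemma}

\begin{proof}
Put $h=y-x$ and $w(s,t)=(\|\bx\|_{[s,t]}^p+\|\by\|_{[s,t]}^p)^{1/p}$, so that $w^p$ is superadditive. Fix $1\le k\le\lfloor p\rfloor$ and $s<t$. Replacing $dx$ by $dy$ one factor at a time gives
\begin{equation}\label{tele}
\by^k_{s,t}-\bx^k_{s,t}=\sum_{i+j=k-1}\int_s^t\by^i_{s,u}\otimes dh_u\otimes\bx^j_{u,t}.
\end{equation}
Consider the integrand $f_u=\by^i_{s,u}\otimes\bx^j_{u,t}$. We have $|f_s|\le w(s,t)^{k-1}$. For $s\le u\le v\le t$, Chen's relation gives
\[
\by^i_{s,v}-\by^i_{s,u}=\sum_{l=1}^i\by^{i-l}_{s,u}\otimes\by^l_{u,v},\qquad
\bx^j_{u,t}-\bx^j_{v,t}=\sum_{l=1}^j\bx^l_{u,v}\otimes\bx^{j-l}_{v,t}.
\]
Thus $f_v-f_u$ is a sum of $i+j=k-1$ terms, each of norm at most $w(s,t)^{k-2}w(u,v)$. By superadditivity, $|f|_{\pv;[s,t]}\le(k-1)w(s,t)^{k-1}$. Applying \eqref{young} to the $k$ integrals in \eqref{tele}, we get
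\[
|\by^k_{s,t}-\bx^k_{s,t}|\le k^2\zeta(\theta)\,w(s,t)^{k-1}|h|_{\qv;[s,t]}.
\]
Since $p/k\ge1$, convexity now yields
\begin{align*}
|\by^k_{s,t}|^{p/k}-|\bx^k_{s,t}|^{p/k}
&\le\frac pk\,w(s,t)^{p-k}\,|\by^k_{s,t}-\bx^k_{s,t}|\\
&\le pk\,\zeta(\theta)\,w(s,t)^{p-1}|h|_{\qv;[s,t]}.
\end{align*}
The power of $w$ no longer depends on $k$. For any partition $D$ of $I$, H\"older's inequality, $q\le p$ and superadditivity give
\[
\sum_{[s,t]\in D}w(s,t)^{p-1}|h|_{\qv;[s,t]}\le w(I)^{p-1}|h|_{\qv;I}.
\]
Summing over $D$, taking the supremum and then summing over $k$, we obtain
\[
\|\by\|_I^p\le\|\bx\|_I^p+p^3\zeta(\theta)\,w(I)^{p-1}|h|_{\qv;I}.
\]
By symmetry we may assume $\|\by\|_I>\|\bx\|_I$. Then $\|\bx\|_I^p\le\|\by\|_I^{p-1}\|\bx\|_I$ and $w(I)^{p-1}\le2\|\by\|_I^{p-1}$. Dividing by $\|\by\|_I^{p-1}$ completes the proof.
\end{proof}

\section{Deterministic estimates for the Jacobian}\label{s4}

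Throughout this section $\bx$ is a geometric $p$-rough path.

\begin{definition}
For $a>0$, the greedy sequence of \cite{CLL} is given by $\tau_0=0$ and
\[
\tau_{i+1}=\inf\{t\in[\tau_i,T]:\|\bx\|_{[\tau_i,t]}\ge a\}\wedge T.
\]
We set $N_a(\bx)=\sup\{n:\tau_n<T\}$. In the notation of \cite{CLL} this is $N_{a^p,[0,T],p}(\bx)$. For $n\ge1$ we also set
\[
F_n(\bx)=\sup_{0\le t_0\le\dots\le t_n\le T}\ \frac1n\sum_{i=1}^n\|\bx\|_{[t_{i-1},t_i]}.
\]
\end{definition}

By continuity, $\bx$ has norm exactly $a$ on each of the first $N_a(\bx)$ greedy intervals. Superadditivity then shows that $N_a(\bx)$ is finite. The one remaining interval ends at $T$, and $\bx$ has norm at most $a$ on it. By \eqref{cont}, $F_n$ is continuous for $d_p$.

\begin{lemma}\label{F}
For every $n\ge1$:
\begin{enumerate}
\item if $N_a(\bx)\ge n$, then $F_n(\bx)\ge a$;
\item $F_n(\bx)\le n^{-1/p}\|\bx\|$;
\item $|F_n(S(y))-F_n(S(x))|\le Ln^{-1/q}|y-x|_{\qv}$ for Lipschitz paths $x,y$.
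\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $t_i=\tau_i$. For consecutive intervals $I_1,\dots,I_n$, H\"older's inequality and superadditivity give
\[
\frac1n\sum_i\|\bx\|_{I_i}\le n^{-1/p}\|\bx\|,\qquad
\frac1n\sum_i|y-x|_{\qv;I_i}\le n^{-1/q}|y-x|_{\qv}.
\]
The first inequality is (2). The second, with Lemma \ref{lip} on each $I_i$, gives (3).
\end{proof}

Let $V=(V_1,\dots,V_d)$ be $\mathrm{Lip}^\gamma$ vector fields on $\R^m$, in the sense of Stein, with $\gamma>p$. We use the following standard facts \cite[Theorem 10.26 and Chapter 11]{FV}. The equation $dy=V(y)\,d\bx$ has a unique solution for each initial point, and $y_t$ is differentiable in $y_0$. We denote the derivative by $J^{\bx}_t(y_0)$. There is a constant $B>0$, depending only on $p,\gamma,d,m$ and $|V|_{\mathrm{Lip}^\gamma}$, such that any two solutions satisfy
\begin{equation}\label{local}
|y-\tilde y|_{\pv;[s,t]}\le B\,|y_s-\tilde y_s|\qquad\text{whenever }\|\bx\|_{[s,t]}\le1.
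\end{equation}

\begin{proposition}\label{jac}
For every $y_0\in\R^m$,
\[
|J^{\bx}(y_0)|_{\pv}\le m\,(1+B)^{N_1(\bx)+1}.
\]
\end{proposition}

\begin{proof}
Let $z$ be the difference of the solutions started at $y_0+\varepsilon v$ and $y_0$, where $|v|=1$ and $\varepsilon>0$. Take the greedy sequence with $a=1$ and put $u_i=|z_0|+|z|_{\pv;[0,\tau_i]}$. Then $u_0=\varepsilon$ and $|z_{\tau_i}|\le u_i$, so \eqref{local} gives
\[
u_{i+1}\le u_i+|z|_{\pv;[\tau_i,\tau_{i+1}]}\le(1+B)u_i.
\]
Hence $|z/\varepsilon|_{\pv}\le(1+B)^{N_1(\bx)+1}$. Since $p$-variation is lower semicontinuous under pointwise convergence, the same bound holds for $J^{\bx}(y_0)v$. Now sum over an orthonormal basis of vectors $v$.
\end{proof}

\section{Gaussian rough paths and their approximations}\label{s5}

Let $X$ be a continuous centered Gaussian process on $[0,T]$ with values in $\R^d$. Its Cameron--Martin space $\cH$ consists of the paths $h_t=E[ZX_t]$, with $Z$ in the closed linear span of the variables $X^i_t$, and $|h|_{\cH}=\|Z\|_{L^2}$. For a partition $D$ of $[0,T]$, let $x^D$ denote the piecewise linear interpolation of a path $x$ along $D$.

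\begin{condition}\label{cond}
The exponents $p,q$ satisfy \eqref{pq}, and the following hold.
\begin{enumerate}
\item $X$ has a natural lift: there is a random geometric $p$-rough path $\bX$ such that $d_p(S(X^{D_j}),\bX)\to0$ in probability along some sequence of partitions $D_j$ with mesh tending to zero.
\item There is $K>0$ such that $|h|_{\qv}\le K|h|_{\cH}$ for all $h\in\cH$.
\end{enumerate}
\end{condition}

These are the hypotheses of \cite[Theorem 6.3]{CLL}, without the restriction $p<4$. The assumption $q\le p$ costs nothing; see Remark \ref{qp}.

Suppose that $X$ has independent and identically distributed components. Its covariance is said to have finite $\rho$-variation if
\[
\sup_{D,D'}\sum_{[s,t]\in D}\ \sum_{[u,v]\in D'}\bigl|E[X^1_{s,t}X^1_{u,v}]\bigr|^\rho<\infty.
\]
We record the known facts that verify Condition \ref{cond} in the examples.

\begin{proposition}[\cite{CQ,FV07,FGGR}]\label{examples}
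Condition \ref{cond} holds in each of the following cases:
\begin{enumerate}
\item the covariance has finite $\rho$-variation with $1\le\rho<3/2$, and $2\rho<p<3$, $q=\rho$;
\item $X$ is fBm with $1/4<H\le1/2$, and $1/H<p<4$, $q=(H+1/2)^{-1}$;
\item $X$ is fBm with $1/2<H<1$, and $1/H<p<2$, $q=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case \eqref{pq} is immediate. In case (1), the lift and the embedding are Theorem 35 and Proposition 17 of \cite{FV07}. In case (2), the lift is constructed in \cite{CQ,FV07}, and the embedding is \cite[Theorem 1.1]{FGGR}, applied to fBm as explained after Corollary 1.2 there. In case (3), the increments are positively correlated, so the covariance has finite $1$-variation and the embedding is as in (1). The interpolations converge in $p$-variation because the paths are H\"older continuous of some order greater than $1/p$.
\end{proof}

The next lemma is the only place where $\cH$ enters the argument.

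\begin{lemma}\label{fin}
Assume Condition \ref{cond}(2), and let $D$ be a partition of $[0,T]$. There are a standard Gaussian vector $\xi$ in some $\R^\ell$, and a linear map $A$ from $\R^\ell$ to piecewise linear paths, such that $X^D=A\xi$ almost surely and $|Av|_{\qv}\le K|v|$ for all $v$.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_\ell$ be an orthonormal basis of the span of $\{X^i_t:t\in D,\ i\le d\}$ in $L^2$. Put $h^v_t=E[\langle v,\xi\rangle X_t]$ and $Av=(h^v)^D$. Expanding $X_t$ in this basis for $t\in D$ gives $X^D=A\xi$. Since $|h^v|_{\cH}=|v|$, it remains to check that interpolation does not increase $q$-variation.

For $0<u<1$ and $t$ in an interval $[t_i,t_{i+1}]$ of $D$, let $\phi_u(t)=t_{i+1}$ if $t-t_i>u(t_{i+1}-t_i)$, and $\phi_u(t)=t_i$ otherwise. Each $\phi_u$ is nondecreasing, and $h^D=\int_0^1h\circ\phi_u\,du$ for every path $h$. Minkowski's inequality gives $|h^D|_{\qv}\le|h|_{\qv}$.
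\end{proof}

\section{The tail of $N_a(\bX)$ via Lipschitz concentration}\label{s6}

We begin with the inequality of Maurey and Pisier \cite{P}, together with its proof.

\begin{lemma}\label{MP}
Let $\xi,\xi'$ be independent standard Gaussian vectors in $\R^\ell$, and let $f:\R^\ell\to\R$ be Lipschitz with constant $\sigma$. For every $\lambda\in\R$,
\[
E\exp\bigl[\lambda(f(\xi)-f(\xi'))\bigr]\le\exp(\pi^2\lambda^2\sigma^2/8).
\]
\end{lemma}

\begin{proof}
After mollifying, we may assume that $f$ is smooth with $|\nabla f|\le\sigma$. For each $t$, the vectors $\xi_t=\xi\sin t+\xi'\cos t$ and $\dot\xi_t=\xi\cos t-\xi'\sin t$ are independent and standard Gaussian. Also $f(\xi)-f(\xi')=\int_0^{\pi/2}\langle\nabla f(\xi_t),\dot\xi_t\rangle\,dt$. By Jensen's inequality, the expectation in the lemma is at most
\[
\frac2\pi\int_0^{\pi/2}E\exp\Bigl[\frac{\pi\lambda}2\langle\nabla f(\xi_t),\dot\xi_t\rangle\Bigr]dt
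=\frac2\pi\int_0^{\pi/2}E\exp\Bigl[\frac{\pi^2\lambda^2}8|\nabla f(\xi_t)|^2\Bigr]dt.\qedhere
\]
\end{proof}

\begin{theorem}\label{tail}
Assume Condition \ref{cond}. For all $a,b>0$ and all integers $n\ge(b/a)^p$,
\begin{equation}\label{main}
P(\|\bX\|\le b)\,P(N_a(\bX)\ge n)\le\exp\Bigl[-\frac{2(a-bn^{-1/p})^2}{\pi^2L^2K^2}\,n^{2/q}\Bigr].
\end{equation}
In particular, for every $a>0$ there is $\eta>0$ with $E\exp[\eta N_a(\bX)^{2/q}]<\infty$.
\end{theorem}

\begin{proof}
Put $\sigma=LKn^{-1/q}$. By Lemmas \ref{fin} and \ref{F}(3), for each partition $D$ the variable $F_n(S(X^D))$ is a $\sigma$-Lipschitz function of a standard Gaussian vector, so Lemma \ref{MP} applies to it. Along a subsequence of the partitions $D_j$ it converges almost surely to $F_n(\bX)$. If $\bX'$ is an independent copy of $\bX$, Fatou's lemma gives
\[
E\exp\bigl[\lambda(F_n(\bX)-F_n(\bX'))\bigr]\le\exp(\pi^2\lambda^2\sigma^2/8).
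\]
On the event $\{N_a(\bX)\ge n,\ \|\bX'\|\le b\}$, parts (1) and (2) of Lemma \ref{F} give
\[
F_n(\bX)-F_n(\bX')\ge u:=a-bn^{-1/p}\ge0.
\]
Markov's inequality with $\lambda=4u/(\pi^2\sigma^2)$ bounds the probability of this event by $\exp[-2u^2/(\pi^2\sigma^2)]$. This is \eqref{main}.

For the last assertion, choose $b$ with $P(\|\bX\|\le b)\ge1/2$. For $n\ge(2b/a)^p$, the bound \eqref{main} gives
\[
P(N_a(\bX)\ge n)\le2\exp\Bigl[-\frac{a^2n^{2/q}}{2\pi^2L^2K^2}\Bigr].\qedhere
\]
\end{proof}

\begin{remark}
Taking $b=\alpha$ and $a=\tilde\alpha:=(1+\pi L/2)\alpha$ in \eqref{main} gives, for all $n\ge1$,
\[
P(N_{\tilde\alpha}(\bX)\ge n)\le\frac1{P(\|\bX\|\le\alpha)}\exp\Bigl[-\frac{\alpha^2n^{2/q}}{2K^2}\Bigr].
\]
This is \cite[Theorem 6.3]{CLL}, with different explicit values for the ratio $\tilde\alpha/\alpha$ and for the prefactor. As there, the ratio depends only on $p$ and $q$, and the prefactor only on $P(\|\bX\|\le\alpha)$. The case $n=1$ of \eqref{main} also shows that $\|\bX\|$ has a Gaussian tail.
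\end{remark}

\begin{remark}\label{qp}
Suppose that $X$ has a natural lift and $1/p+1/q>1$, but $q>p$. Then $p<2$, and Condition \ref{cond} holds with $p$ in place of $q$, which gives a better tail exponent. Indeed, choose $b$ with $P(|X|_{\pv}\le b)\ge1/2$. By duality, $|\cdot|_{\pv}$ is a supremum of linear functionals $\varphi$ of finitely many increments. Each $\varphi(X)$ is centered Gaussian with $P(|\varphi(X)|\le b)\ge1/2$, so its standard deviation is at most $2b$. For $h=E[ZX]\in\cH$ we get $|\varphi(h)|=|E[Z\varphi(X)]|\le2b|h|_{\cH}$.
\end{remark}

We now come to the main result. Write $\log^+M=\log\max(M,1)$.

\begin{theorem}[Tail and moments of the Jacobian]\label{J}
Assume Condition \ref{cond}, and let $V$ be $\mathrm{Lip}^\gamma$ vector fields with $\gamma>p$. Then \eqref{rde} has a unique solution and a differentiable flow. Put $M=|J^{\bX}(y_0)|_{\pv}$ and $r_0=2/q$. There are constants $c,C>0$, independent of $y_0$, such that
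\[
P(\log M>u)\le C\exp(-cu^{r_0})\qquad\text{for all }u\ge0.
\]
Moreover, for every $0<r<r_0$,
\[
\exp\bigl[(\log^+M)^r\bigr]\in\bigcap_{s<\infty}L^s(P).
\]
In particular, $M$ has finite moments of all orders.
\end{theorem}

\begin{proof}
Existence, uniqueness and differentiability hold path by path, as recalled in Section \ref{s4}. Proposition \ref{jac} gives
\[
\log^+M\le(N_1(\bX)+1)\log[m(1+B)].
\]
By Theorem \ref{tail}, there are $c,C>0$ with $E\exp[c(\log^+M)^{r_0}]\le C$ for all $y_0$. Markov's inequality gives the tail bound. The integrability follows because $su^r-cu^{r_0}$ is bounded above on $u\ge0$ when $r<r_0$. Since $q<2$, we may take $r=1$.
\end{proof}

The two cases below are Theorems 6.5 and 6.6 of \cite{CLL}.

\begin{corollary}\label{cor}
Let $X$ be a continuous centered Gaussian process with independent and identically distributed components, and let $V$ be $\mathrm{Lip}^\gamma$ vector fields with $\gamma>p$. In each of the following cases $X$ has a natural lift to a geometric $p$-rough path, and the conclusions of Theorem \ref{J} hold with the stated $r_0$:
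\begin{enumerate}
\item the covariance has finite $\rho$-variation with $1\le\rho<3/2$, and $2\rho<p<3$; here $r_0=2/\rho$;
\item $X$ is fBm with $H>1/4$, and $p>1/H$; here $r_0=\min(2H+1,2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (1) follows from Proposition \ref{examples}(1) and Theorem \ref{J}. In case (2), choose $p'\le p$ in the range of Proposition \ref{examples}(2) or (3), and apply Theorem \ref{J} with $p'$. By continuity of the Lyons extension \cite[Chapter 9]{FV}, the natural $p'$-lift extends to the natural $p$-lift. Both drive the same flow, namely the limit of the flows driven by $X^{D_j}$. Finally, $|J|_{\pv}\le|J|_{p'\text{-var}}$.
\end{proof}

\begin{remark}
Theorem 6.6 of \cite{CLL} is printed with the range $r<2H+1$ for all $H>1/4$. For $H>1/2$ this range must be capped at $2$, in agreement with the introduction of that paper. To see this, take $d=m=1$, $V(y)=\sin y$ and $y_0=0$. Then $J_t=e^{X_t}$, so the tail of $\log M$ is no lighter than Gaussian.
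\end{remark}

\end{document}
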